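# Fixpoint 3-valued semantics for autoepistemic logic beyond the ultimate approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define two constructive 3-valued semantics for autoepistemic logic. They are strictly more precise than the ultimate Kripke-Kleene and ultimate well-founded semantics, the best obtainable from an approximation operator on belief pairs. On a class of theories that includes all default theories, they can be computed with polynomially many satisfiability tests, whereas the ultimate semantics are shown to be EXPTIME-complete. We also determine the cost of any sound method that reaches the precision of the ultimate Kripke-Kleene semantics. This task is $\Delta_2^P$-complete on the class above, promise-$S_2^P$-complete without nested modalities, and $\Pi_2^P$-complete in general. In the well-founded case the corresponding classes are $\Delta_2^P$, promise-$S_2^P$ and $\Pi_3^P$.

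## Introduction

This paper studies how precise a 3-valued approximation to autoepistemic reasoning can be while remaining cheaper than that reasoning itself. We give new semantics, an algorithm for them, and matching lower bounds.

Skeptical reasoning with the stable expansions of Moore (1985) is $\Pi_2^P$-complete (Gottlob 1992; Niemelä 1992). Denecker, Marek and Truszczyński (1998) approximated it by the least fixpoint of an operator on *belief pairs*, now called the Kripke-Kleene fixpoint. They showed that it approximates every expansion, yields the only expansion when it is complete, and can be computed in $\Delta_2^P$. They later gave a well-founded semantics with the same bound (Denecker et al. 2003).

Both semantics depend on how a theory is written. The *ultimate approximation* (Denecker et al. 2004) removes this dependence, and its Kripke-Kleene and well-founded fixpoints are at least as precise as those of every other approximation operator. Their complexity was studied for logic programs but, as far as we know, not determined for modal theories. We prove that both are EXPTIME-complete, already for default theories.

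Our main result is that one can draw *more* conclusions than the ultimate semantics and still keep the $\Delta_2^P$ bound. The ultimate operator retains an interpretation if some possible-world structure within the current bounds supports it. We require that structure to be an S5-model of the theory. The resulting semantics are defined for all theories, are sound, and do not depend on syntax. For theories with $m$ modal atoms and no nesting, the construction stops after $m+1$ steps. It runs in $\Delta_2^P$ for *separated* theories, which consist of implications from conditions on beliefs to objective formulas. Moore's normal form and the usual translations of defaults and logic programs are of this kind.

One would like the same bound for all theories. We show that this is impossible unless the polynomial hierarchy collapses. Say that a procedure *matches* a semantics if it is sound and derives at least the conclusions of that semantics. Every entry below is a completeness result.

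| Theories | Computing either ultimate fixpoint | Matching ultimate Kripke-Kleene | Matching ultimate well-founded |
|---|---|---|---|
| separated | EXPTIME | $\Delta_2^P$ | $\Delta_2^P$ |
| no nested $K$ | EXPTIME | promise-$S_2^P$ | promise-$S_2^P$ |
| all | EXPTIME | $\Pi_2^P$ | $\Pi_3^P$ |

Soundness refers to all expansions in the Kripke-Kleene case, and to the grounded ones of Bogaerts, Vennekens and Denecker (2015) in the well-founded case. We deduce that every sound, syntax-independent refinement of the 1998 semantics is $\Pi_2^P$-hard on arbitrary theories.

Strengthening a 3-valued semantics by classical reasoning about models is an idea from logic programming (Schlipf 1992; Dix 1995). What is new here is that, on possible-world structures, it removes the exponential iteration of the ultimate operator. Brewka and Gottlob (1997) vary the well-founded operator of default logic in other ways. Rasheed and Garg (2026) improve on ultimate bounds by working in subspaces of a lattice. Bogaerts et al. (2016; 2017) and Vanbesien, Bogaerts and Denecker (2025) gain precision by abandoning belief pairs. Our semantics do not subsume this last line of work, and Proposition 3 shows the cost of an inference that finer approximation spaces allow.

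## Autoepistemic logic and its approximations — preliminaries

We use the propositional modal language over a set of atoms $\Sigma$, with operator $K$ and constants $\mathbf t,\mathbf f$. A formula without $K$ is *objective*, a formula $KF$ is a *modal atom*, and a *modal literal* is a modal atom or its negation. The set of 2-valued interpretations of $\Sigma$ is $\mathcal A$, and $Mod(\cdot)$ denotes the set of models of an objective formula or theory.

For $W\subseteq\mathcal A$ and $I\in\mathcal A$, the truth function $\mathcal H_{W,I}$ evaluates atoms by $I$ and connectives classically. It makes $KF$ true exactly when $\mathcal H_{W,J}(F)=\mathbf t$ for all $J\in W$. Moore's operator for a theory $T$ is
$$D(W)=D_T(W)=\{I:\mathcal H_{W,I}(F)=\mathbf t\text{ for all }F\in T\}.$$
Its fixpoints are the *autoepistemic models* of $T$. They correspond to the stable expansions, the empty model corresponding to the inconsistent expansion. We call $W$ an *S5-model* of $T$ if $W\subseteq D(W)$, so $\emptyset$ is always an S5-model. Theories with the same operator $D$ are *equivalent*.

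The next notions are from Denecker et al. (1998). A *belief pair* is a pair $B=(P,S)$ with $S\subseteq P\subseteq\mathcal A$. It stands for the interval $[S,P]=\{W:S\subseteq W\subseteq P\}$. A pair $(W,W)$ is *complete* and is written $(W)$. The precision order is given by $(P,S)\le_p(P',S')$ if $P'\subseteq P$ and $S\subseteq S'$.

The function $\mathcal H_{B,I}$ uses Kleene's 3-valued connectives. It gives $KF$ the value $\mathbf t$ if $\mathcal H_{B,J}(F)=\mathbf t$ for all $J\in P$, the value $\mathbf f$ if $\mathcal H_{B,J}(F)=\mathbf f$ for some $J\in S$, and $\mathbf u$ otherwise. The value of a modal literal does not depend on $I$, so we speak of its value in $B$. The values $\mathbf t$ and $\mathbf f$ are preserved when $B$ increases in $\le_p$, and $\mathcal H_{(W),I}=\mathcal H_{W,I}$. The monotone operator
$$\mathcal D_T(B)=\big(\{I:\mathcal H_{B,I}(F)\ne\mathbf f\text{ for all }F\in T\},\ \{I:\mathcal H_{B,I}(F)=\mathbf t\text{ for all }F\in T\}\big)$$
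has a least fixpoint, denoted $\mathit{KK}(T)$.

The ultimate approximation of $D$ is $U_T(B)=(D^\cup(B),D^\cap(B))$, where
$$D^\cup(P,S)=\bigcup_{W\in[S,P]}D(W),\qquad D^\cap(P,S)=\bigcap_{W\in[S,P]}D(W).$$
It is monotone, and its least fixpoint is denoted $\mathit{UKK}(T)$.

**Definition 1.** A set $X$ is *$P$-persistent* if $X\subseteq P$ and $X\subseteq D(W)$ for every $W\in[X,P]$.

Unions of $P$-persistent sets are $P$-persistent, so there is a largest one, $\sigma(P)$. A $P$-persistent set $X$ is an S5-model, and it is $P'$-persistent whenever $X\subseteq P'\subseteq P$.

The ultimate well-founded fixpoint $\mathit{UWF}(T)$ is obtained from $(\mathcal A,\emptyset)$ by iterating the step $(P,S)\mapsto(\rho(S),\sigma(P))$, with least upper bounds at limits. Here $\rho(S)$ is the largest $Y\supseteq S$ such that $Y\subseteq D^\cup(Y,S)$. Denecker et al. (2004) prove that this is a well-defined increasing sequence of belief pairs, that its limit is a fixpoint of $U_T$, and that
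$$\mathit{KK}(T)\le_p\mathit{UKK}(T)\le_p\mathit{UWF}(T).$$

An autoepistemic model $W$ is *grounded* if $X\subseteq D(W\cup X)$ implies $X\subseteq W$ for all $X\subseteq\mathcal A$. Every exact stable fixpoint of an approximation of $D$ is grounded (Bogaerts et al. 2015). In particular, $W$ is grounded if $\mathit{UWF}(T)=(W)$.

**Definition 2.** A theory is *flat* if $K$ is applied in it only to objective formulas. A flat theory is *separated* if each of its formulas has the form $\beta\supset\gamma$, where $\beta$ is a Boolean combination of modal atoms and $\gamma$ is objective. We identify $\gamma$ with $\mathbf t\supset\gamma$.

In complexity statements, $\Sigma$ and $T$ are finite and belong to the input. Formulas may share subformulas, that is, they are stored as circuits. Sharing is used only in the promise-$S_2^P$ and $\Pi_3^P$ lower bounds. All other results also hold for formulas written as strings.

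We need a 3-valued form of the small model argument for S5 (Ladner 1977).

**Lemma 1.** *Let $B=(P,S)$ be a belief pair, and let $\Phi$ be the set of modal atoms occurring, at any depth, in some finite set of formulas. There is $Z\subseteq S$ with $|Z|\le|\Phi|$ such that each member of $\Phi$ with value $\mathbf t$ or $\mathbf f$ in $B$ has that value in every $V\in[Z,P]$.*

*Proof.* For each $KF\in\Phi$ false in $B$, put into $Z$ one $J\in S$ with $\mathcal H_{B,J}(F)=\mathbf f$. Let $V\in[Z,P]$ and use induction on the depth of $KF$. By the induction hypothesis, $\mathcal H_{V,J}(F)=\mathcal H_{B,J}(F)$ whenever the latter is not $\mathbf u$. If $KF$ is true in $B$, it is therefore true in $V\subseteq P$. If it is false in $B$, its witness lies in $V$. ∎

## Fixpoint 3-valued semantics based on S5-models

In this section $\Sigma$ and $T$ are arbitrary. Suppose that the interpretations in $S$ are known to be possible. Every autoepistemic model containing $S$ is then a subset of
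$$\pi(S)=\bigcup\{D(W):S\subseteq W\subseteq D(W)\}.$$
The map $\pi$ reverses inclusion, and
$$\text{every S5-model containing }S\text{ lies in }[S,\pi(S)].\tag{1}$$
We use $\pi(S)$ as the upper bound and iterate only the lower one.

**Definition 3.** Put $S_0=\emptyset$ and $P_\alpha=\pi(S_\alpha)$, and take the union of the earlier $S_\beta$ at limit ordinals. The *KK-sequence* and the *WF-sequence* of $T$ are given, respectively, by
$$S_{\alpha+1}=D^\cap(P_\alpha,S_\alpha)\qquad\text{and}\qquad S_{\alpha+1}=\sigma(P_\alpha).$$

**Proposition 1.** *In both sequences the sets $S_\alpha$ increase, and $S_\alpha$ and $S_{\alpha+1}$ are $P_\alpha$-persistent.*

*Proof.* We use induction on $\alpha$. The empty set is $P_0$-persistent.

Suppose $S_\alpha$ is $P_\alpha$-persistent. Then $S_{\alpha+1}$ is a $P_\alpha$-persistent superset of $S_\alpha$. In the WF-sequence this follows from the definition of $\sigma$. In the KK-sequence we have $S_\alpha\subseteq S_{\alpha+1}\subseteq D(S_\alpha)\subseteq P_\alpha$, the last inclusion because $S_\alpha$ is an S5-model. Persistence then follows from $[S_{\alpha+1},P_\alpha]\subseteq[S_\alpha,P_\alpha]$. In either case $S_{\alpha+1}$ is an S5-model, so $S_{\alpha+1}\subseteq P_{\alpha+1}\subseteq P_\alpha$ by (1). Hence it is also $P_{\alpha+1}$-persistent.

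Let $\alpha$ be a limit and $\beta<\alpha$. For $\beta\le\gamma<\alpha$ we have $S_\gamma\subseteq P_\gamma\subseteq P_\beta$. Thus $S_\alpha\in[S_\beta,P_\beta]$ and $S_\beta\subseteq D(S_\alpha)$. It follows that $S_\alpha$ is an S5-model, so $S_\alpha\subseteq P_\alpha$. Each $W\in[S_\alpha,P_\alpha]$ lies in all the earlier intervals $[S_\beta,P_\beta]$, which gives $S_\alpha\subseteq D(W)$. ∎

The pairs $(P_\alpha,S_\alpha)$ therefore form an increasing, eventually constant sequence of belief pairs. We call the two limits the *model-based* Kripke-Kleene and well-founded semantics, and write $\mathit{MKK}(T)$ and $\mathit{MWF}(T)$. They depend only on $D_T$.

**Theorem 1.** *Let $T$ be any modal theory.*

1. *$\mathit{UKK}(T)\le_p\mathit{MKK}(T)\le_p\mathit{MWF}(T)$ and $\mathit{UWF}(T)\le_p\mathit{MWF}(T)$.*
2. *$\mathit{MKK}(T)\le_p(W)$ for every autoepistemic model $W$, and $\mathit{MWF}(T)\le_p(W)$ for every grounded one.*
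3. *If $\mathit{MKK}(T)=(W)$, then $W$ is the only autoepistemic model of $T$.*

*Proof.* 1. Let $(P_*,S_*)$ be the limit of either sequence. By (1),
$$P_*\subseteq D^\cup(P_*,S_*).\tag{2}$$
For the KK-sequence we also have $S_*=D^\cap(P_*,S_*)$. Thus $U_T(P_*,S_*)\le_p(P_*,S_*)$, and the least fixpoint of $U_T$ lies below $\mathit{MKK}(T)$.

Now consider the WF-sequence and its limit. We claim:
$$\text{if }P\supseteq P_*\text{ and }X\text{ is }P\text{-persistent, then }X\subseteq S_*.\tag{3}$$
We show by induction that $V_\alpha=X\cup S_\alpha$ is an S5-model. Since $V_\alpha\in[X,P]$, we have $X\subseteq D(V_\alpha)$. For $\beta<\alpha$, the induction hypothesis and (1) give $X\subseteq P_\beta$. Hence $V_\alpha\in[S_{\beta+1},P_\beta]$, and $S_{\beta+1}\subseteq D(V_\alpha)$ by Proposition 1. As $S_\alpha$ is the union of these sets $S_{\beta+1}$, we get $V_\alpha\subseteq D(V_\alpha)$. In particular $X\cup S_*$ is an S5-model, so $X\subseteq P_*$. Then $X$ is $P_*$-persistent and $X\subseteq\sigma(P_*)=S_*$. This proves (3).

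Let $(P,S)\le_p(P_*,S_*)$ be a stage in the construction of $\mathit{UWF}(T)$. By (3), $\sigma(P)\subseteq S_*$. By (2), $S\subseteq P_*\subseteq D^\cup(P_*,S)$, so $P_*\subseteq\rho(S)$. Thus the next stage is also below $(P_*,S_*)$, and induction gives $\mathit{UWF}(T)\le_p\mathit{MWF}(T)$.

Similarly, if a term $S$ of the KK-sequence is contained in $S_*$, then $\pi(S)\supseteq P_*$. The next term is $\pi(S)$-persistent, so it is contained in $S_*$ by (3). Hence $\mathit{MKK}(T)\le_p\mathit{MWF}(T)$.

2. By (1), it suffices to show that $S_\alpha\subseteq W$ implies $S_{\alpha+1}\subseteq W$. The assumption gives $W\in[S_\alpha,P_\alpha]$. In the KK-sequence, $S_{\alpha+1}\subseteq D(W)=W$. In the WF-sequence, persistence gives $S_{\alpha+1}\subseteq D(W\cup S_{\alpha+1})$, and groundedness applies.

3. We have $W=D^\cap(W,W)=D(W)$. Uniqueness follows from part 2. ∎

**Corollary 1.** *If $KF$ is true in $\mathit{MKK}(T)$, every stable expansion of $T$ contains $F$. If it is false, none does. If $\mathit{KK}(T)$ is complete, both new semantics coincide with it.*

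Both comparisons with the ultimate semantics can be strict.

**Example 1.** Let $T=\{\neg Kb\supset a,\ \neg Ka\supset b,\ (Ka\vee Kb)\supset c\}$. Every S5-model satisfies $Ka\vee Kb$. Hence $P_0\subseteq Mod(c)$, and $Kc$ is true in $\mathit{MKK}(T)$ and $\mathit{MWF}(T)$.

Let $\mathit{UWF}(T)=(P,S)$. The sets $Mod(a\wedge c)$ and $Mod(b\wedge c)$ are grounded models, so their union $V$ lies in $[S,P]$. Then $P\supseteq D(V)=Mod(a\wedge b)$. Thus $Kc$ is unknown in $\mathit{UWF}(T)$, and so also in $\mathit{UKK}(T)$ and $\mathit{KK}(T)$.

## An effective implementation

Let $T$ be finite and flat, with modal atoms $KF_1,\dots,KF_m$. For $W\subseteq\mathcal A$ put
$$d(W)=\{i:KF_i\text{ is false in }W\}.$$
Then $d(V\cup W)=d(V)\cup d(W)$, and $D(W)$ depends only on $d(W)$. Call a set *small* if it has at most $m$ elements. Every $W$ has a small subset with the same value of $d$. Consequently, for $X\subseteq P$,
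$$\{d(W):W\in[X,P]\}=\{d(X)\cup d(Y):Y\subseteq P,\ Y\text{ small}\}.\tag{4}$$

The key fact is that the $m$ bits of $d(S_k)$ determine the rest of the construction. The next lemma applies to both sequences.

**Lemma 2.** *Let $k$ be a natural number.*

1. *If $W$ is an S5-model and $d(S_k)\subseteq d(W)$, then $W\cup S_k$ is an S5-model.*
2. *$P_k=\bigcup\{D(Y):Y\text{ is a small S5-model and }d(S_k)\subseteq d(Y)\}$.*
3. *The limit of the sequence is $(P_{m+1},S_{m+1})$.*

*Proof.* 1. For $j\le k$ we have $d(W\cup S_j)=d(W)$, so $D(W\cup S_j)=D(W)$. We show by induction on $j\le k$ that $W\cup S_j$ is an S5-model. This holds for $j=0$. If it holds for $j<k$, then $W\subseteq P_j$ by (1). Since $S_{j+1}$ is $P_j$-persistent, $S_{j+1}\subseteq D(W\cup S_{j+1})=D(W)$. Together with $W\subseteq D(W)$, this proves the claim for $j+1$.

2. An S5-model $W\supseteq S_k$ has a small subset $Y$ with $d(Y)=d(W)$, and then $Y\subseteq D(W)=D(Y)$. Conversely, if $Y$ is as in the statement, then $Y\cup S_k$ is an S5-model by part 1, and $D(Y\cup S_k)=D(Y)$.

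3. By part 2 and (4), $d(S_k)$ determines $P_k$ and $S_{k+1}$. The sets $d(S_k)$ increase, so $d(S_k)=d(S_{k+1})$ for some $k\le m$. Then $S_{k+1}=S_{k+2}$. ∎

A *description* of $X\subseteq\mathcal A$ is a propositional formula, possibly with auxiliary atoms, whose models restricted to $\Sigma$ form $X$. We can now prove the main algorithmic result.

**Theorem 2.** *For finite separated theories $T$, descriptions of both components of $\mathit{MKK}(T)$ and $\mathit{MWF}(T)$ can be computed in polynomial time with a SAT oracle. So can the value in these pairs of any given modal literal, of any depth.*

*Proof.* For an explicitly listed set $Y$, we can compute $d(Y)$ and test membership in $D(Y)$ in polynomial time. By Lemma 2(2), a description of $P_k$ can therefore be built in polynomial time from $T$ and $d(S_k)$ alone. From a description of any set $X$, we obtain $d(X)$ by $m$ oracle calls.

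Since $T$ is separated, for $X\subseteq P$ we have
$$D^\cap(P,X)=Mod\big(\{\gamma:(\beta\supset\gamma)\in T\text{ and }\beta\text{ is true in some }W\in[X,P]\}\big).$$
Given $d(X)$ and a description of $P$, equation (4) makes the condition on each $\beta$ an NP question. So $|T|$ calls produce a set of consequents describing $D^\cap(P,X)$. This implements a step of the KK-sequence.

For the WF-sequence we need $\sigma(P)$, where $P=P_k$. It is the greatest fixpoint of the monotone map $X\mapsto P\cap D^\cap(P,X)$ on subsets of $P$. Iterate this map from $X_0=P$. The sets $d(X_j)$ decrease, and $d(X_j)$ determines $X_{j+1}$, so $X_{m+1}=\sigma(P)$. Each $X_j$ is described by the description of $P$ together with some consequents of $T$. Thus the sizes of the descriptions do not accumulate.

By Lemma 2(3), $m+1$ steps give the limit $B=(P,S)$. To evaluate a modal literal, process its modal atoms $KF$ from the inside out. Once the inner values are known, $\mathcal H_{B,J}(F)$ is computable in polynomial time from $J$. Two oracle calls decide whether it differs from $\mathbf t$ for some $J\in P$, and whether it is $\mathbf f$ for some $J\in S$. ∎

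Every finite theory is equivalent to a separated one. Given $F\in T$, let $\Phi$ be its set of modal atoms. For $v:\Phi\to\{\mathbf t,\mathbf f\}$, let a superscript $v$ denote replacement of the outermost modal atoms by their values. Replace $F$ by all the formulas
$$\Big(\bigwedge_{KG\in\Phi}\big(K(G^v)\equiv v(KG)\big)\Big)\supset F^v.$$
By induction on depth, the antecedent holds in $W$ exactly when $v$ lists the values of $\Phi$ in $W$. Hence $D$ is unchanged. Theorem 2 therefore also covers theories with nested $K$ in which each formula has logarithmically many modal atoms.

In contrast, the less precise ultimate semantics are hard even on separated theories.

**Theorem 3.** *Deciding whether a modal literal is true in $\mathit{UKK}(T)$ is EXPTIME-complete, and so is the same problem for $\mathit{UWF}(T)$. Hardness holds for separated theories.*

*Proof.* Let $T$ be any finite theory and $\Phi$ its set of modal atoms. For $W\in[S,P]$, Lemma 1 applied to $(W)$ gives $Z\subseteq W$ with $|Z|\le|\Phi|$ and $D(S\cup Z)=D(W)$. So $U_T(P,S)$ is computable in exponential time from lists of $P$ and $S$. The iterations defining $\mathit{UKK}$, $\rho$, $\sigma$ and $\mathit{UWF}$ are monotone and have length $O(|\mathcal A|)$. This proves membership.

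For hardness we use the equality of EXPTIME with alternating polynomial space (Chandra, Kozen and Stockmeyer 1981). Take such a machine and an input. We may assume that every computation path halts and that each nonhalting configuration has two successors. Encode configurations by $n$ bits, and let $c_0$ be the initial one. There is a polynomial-size formula $R(c,c^1,c^2)$ saying that one of the following holds:

- $c$ is accepting and $c^1=c^2=c$;
- $c$ is universal and $c^1,c^2$ are its two successors;
- $c$ is existential and $c^1=c^2$ is one of its successors.

Let $\Gamma_0$ contain all $n$-bit strings, and put $\Gamma_{k+1}=\{c:R(c,c^1,c^2)\text{ for some }c^1,c^2\in\Gamma_k\}$. These sets decrease to a fixpoint $\Gamma$. By induction on the height of the computation tree, $c_0\in\Gamma$ exactly when the machine accepts. All accepting configurations lie in $\Gamma$, so we may assume $|\Gamma|\ge2$.

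Use an atom $s$ and $n$-tuples of atoms $x,q^1,q^2$. Put $s^1=s$, $s^2=\neg s$, $A_i^j=K(s^j\supset x_i)$ and $\bar A_i^j=K(s^j\supset\neg x_i)$. Let $T$ consist of $R(x,q^1,q^2)$ and, for $i\le n$ and $j=1,2$,
$$A_i^j\supset q_i^j,\qquad\bar A_i^j\supset\neg q_i^j,\qquad(\neg A_i^j\wedge\neg\bar A_i^j)\supset\mathbf f.$$
Say that $W$ *encodes* $(c^1,c^2)$ if, for each $j$, some member of $W$ satisfies $s^j$ and all such members give $x$ the value $c^j$. In that case
$$D(W)=\{I:I(q^1)=c^1,\ I(q^2)=c^2,\ R(I(x),c^1,c^2)\}.$$
If $W$ encodes no pair, then $D(W)=\emptyset$.

Since $D(\emptyset)=\emptyset$, the iterates of $U_T$ from $(\mathcal A,\emptyset)$ have the form $(Q_k,\emptyset)$. Each $Q_k$ is closed under changing the value of $s$, so its subsets encode exactly the pairs of its $x$-values. By induction, its set of $x$-values is $\Gamma_k$. Thus $\mathit{UKK}(T)=(Q,\emptyset)$, where $Q=\rho(\emptyset)$ has $\Gamma$ as its set of $x$-values.

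A set $P\supseteq Q$ encodes no pair, because $|\Gamma|\ge2$. Hence $\sigma(P)\subseteq D(P)=\emptyset$, and $\mathit{UWF}(T)=(Q,\emptyset)$ as well. In this pair $K\neg(x=c_0)$ is true exactly when the machine rejects. Since EXPTIME is closed under complement, hardness follows. ∎

## The cost of matching the ultimate semantics

We now ask whether any method can extend Theorem 2 to all theories. To cover every sound method, we state the task as a promise problem.

**Definition 4.** An instance of KK-MATCH is a finite theory $T$ with a modal literal $L$. It is a yes-instance if $L$ is true in $\mathit{UKK}(T)$, and a no-instance if $L$ is false in some autoepistemic model of $T$. On other instances either answer is allowed. WF-MATCH is defined in the same way, using $\mathit{UWF}(T)$ and grounded models.

Such a problem is complete for a class of languages if some language in the class separates its yes-instances from its no-instances, and every language in the class many-one reduces to it within the promise.

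We also use symmetric alternation (Canetti 1996; Russell and Sundaram 1998). A problem is in promise-$S_2^P$ if it has a polynomial-time verifier that reads one polynomial-length message from each of two players, with the following property. On yes-instances, some message of the first player forces acceptance. On no-instances, some message of the second player forces rejection. Writing the verifier as a circuit $\varphi$ gives a complete problem: distinguish $\exists w\forall u\,\varphi(u,w)$ from $\exists u\forall w\,\neg\varphi(u,w)$.

**Theorem 4.**

1. *For separated theories, KK-MATCH and WF-MATCH are $\Delta_2^P$-complete.*
2. *For flat theories, both are promise-$S_2^P$-complete.*
3. *For arbitrary theories, KK-MATCH is $\Pi_2^P$-complete and WF-MATCH is $\Pi_3^P$-complete. Both are $\Pi_2^P$-hard already at modal depth two.*

*Proof of the upper bounds.* Part 1 follows from Theorems 1 and 2.

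For part 2, let $N=m+1$ and let $\Phi$ be the set of modal atoms in $T$ and $L$. The first player lists sets $Z_1,\dots,Z_N$ and the second lists a set $Y$, each with at most $|\Phi|$ interpretations. Say that $Z_k$ *passes* if
$$Z_k\subseteq D(Y)\quad\text{(for KK-MATCH)},\qquad Z_k\subseteq D(Y\cup Z_k)\quad\text{(for WF-MATCH)}.$$
Let $V$ be the union of $Y$ and the sets that pass. The verifier rejects exactly when $Y$ is an S5-model, $d(V)=d(Y)$, and $L$ is false in $V$.

On a no-instance witnessed by a model $W$, the second player takes $Y\subseteq W$ from Lemma 1 applied to $(W)$. Then $d(Y)=d(W)$ and $D(Y)=W$. Every passing set is contained in $W$. For KK-MATCH this is immediate. For WF-MATCH it follows from $D(Y\cup Z_k)=D(W\cup Z_k)$ and groundedness. Thus $V\in[Y,W]$, and the verifier rejects.

On a yes-instance, use the corresponding sequence of Definition 3. By Theorem 1 and Lemma 2(3), $L$ is true in $(P_N,S_N)$. The first player takes $Z_k\subseteq S_k$ from Lemma 1 applied to $(P_k,S_k)$, so that $d(Z_k)=d(S_k)$. We may suppose that $Y$ is an S5-model and $d(V)=d(Y)$, since otherwise the verifier accepts.

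We show by induction that $d(S_k)\subseteq d(Y)$ for $0\le k\le N$ and that all the sets $Z_k$ pass. The case $k=0$ is trivial. If $d(S_k)\subseteq d(Y)$ and $k<N$, then $Y\cup S_k\in[S_k,P_k]$ by Lemma 2(1) and (1). In the two sequences this gives, respectively,
$$S_{k+1}\subseteq D(Y\cup S_k)=D(Y),\qquad S_{k+1}\subseteq D(Y\cup S_{k+1})=D(Y\cup Z_{k+1}).$$
So $Z_{k+1}$ passes, and $d(S_{k+1})\subseteq d(V)=d(Y)$. At the end, $Z_N\subseteq V\subseteq Y\cup S_N\subseteq P_N$, again by Lemma 2(1). By the choice of $Z_N$, the literal $L$ is true in $V$, and the verifier accepts.

For part 3, we decide whether the input is a no-instance. Guess values for the modal atoms of $T$ and substitute them, obtaining an objective theory with set of models $W$. A SAT oracle suffices to check that $D(W)=W$ and that $L$ is false in $W$. This gives the known $\Pi_2^P$ bound for KK-MATCH.

For WF-MATCH we must also check groundedness. Suppose $X\subseteq D(W\cup X)$ and $I\in X\setminus W$. Take $Z$ from Lemma 1 applied to $(W\cup X)$, and put $X'=(Z\cap X)\cup\{I\}$. Then $D(W\cup X')=D(W\cup X)\supseteq X'$. So a failure of groundedness has a polynomial-size witness, which can be checked with a SAT oracle. The no-instances therefore form a $\Sigma_3^P$ set.

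*Proof of the lower bounds.* Except in the last reduction, we produce yes-instances of KK-MATCH and no-instances of WF-MATCH. Such a reduction serves both problems.

*Separated theories.* Given a satisfiable $\varphi(y_1,\dots,y_n)$, let $w$ be its lexicographically largest model. Deciding whether $w_n=\mathbf t$ is $\Delta_2^P$-complete (Krentel 1988). Put
$$F_i=\neg\Big(\varphi\wedge y_i\wedge\bigwedge_{j<i}(p_j\supset y_j)\Big),\qquad T=\{\neg KF_i\supset p_i:i\le n\},\qquad L=\neg KF_n.$$
We claim that $\neg KF_i$ has value $w_i$ in $\mathit{KK}(T)=(P,S)$. Assume this for all $j<i$. Since $(P,S)$ is a fixpoint of $\mathcal D_T$, the set $S$ contains the interpretation with $y=w$, with $p_j=w_j$ for $j<i$, and with the remaining $p_j$ true. If $w_i=\mathbf t$, this interpretation falsifies $F_i$. Also, every member of $P$ satisfies $p_j$ whenever $j<i$ and $w_j=\mathbf t$. If $w_i=\mathbf f$, a member of $P$ falsifying $F_i$ would thus give a model of $\varphi$ larger than $w$. This proves the claim.

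It follows that $\mathit{KK}(T)$ is a complete pair $(W)$. Hence $\mathit{UWF}(T)=(W)$, the model $W$ is grounded, and $L$ has value $w_n$ in it.

*A choice gadget.* In the remaining reductions $L=\neg Kp$, and $T$ includes
$$C=\{\neg Ka_i'\supset a_i,\ \neg Ka_i\supset a_i':i\le n\}.$$
Write $Ka$ for the tuple $(Ka_1,\dots,Ka_n)$. For $u\in\{\mathbf t,\mathbf f\}^n$, put $C_u=\{a_i:u_i=\mathbf t\}\cup\{a_i':u_i=\mathbf f\}$. Call an interpretation *neutral* if it makes all $a_i$ and $a_i'$ true. A neutral interpretation satisfies $C$ whatever is believed.

Let $W=Mod(C_u\cup\{\psi\})$, where $\psi$ is a satisfiable objective formula in the other atoms, and suppose $X\subseteq D(W\cup X)$. The choice atoms outside $C_u$ are not believed in $W\cup X$, so $C$ forces $X\subseteq Mod(C_u)$. Therefore
$$\text{in }W\cup X\text{, the tuple }Ka\text{ has value }u\text{ and }C\text{ reduces to }C_u.\tag{5}$$
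To prove that $W$ is a grounded model, it suffices to show that $D(W\cup X)=W$ for every such $X$. The case $X=\emptyset$ gives the fixpoint equation.

*Flat theories.* Let $T=C\cup\{\varphi(Ka,y)\vee p\}$. Suppose some $w$ satisfies $\varphi(u,w)$ for all $u$. The neutral interpretation with $y=w$ and $p$ false belongs to every $D(V)$. So $L$ is true after one application of $U_T$.

Suppose instead that some $u$ falsifies $\varphi(u,w)$ for all $w$, and take $\psi=p$. By (5), $T$ reduces to $C_u\cup\{p\}$ in $W\cup X$. So $W$ is a grounded model in which $L$ is false.

*Depth two.* We reduce from the truth of $\forall u\exists w\,\varphi(u,w)$. Let $T=C\cup\{K\neg\varphi(Ka,y)\supset p\}$. After one application of $U_T$, the lower bound $S$ contains all neutral interpretations satisfying $p$, and so realizes every value of $y$. If the quantified formula is true, then $K\neg\varphi(Ka,y)$ is false in every $V\supseteq S$. The second application then adds all neutral interpretations, and $L$ becomes true. If the formula fails at $u$, the choice $\psi=p$ gives a grounded countermodel as before.

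*WF-MATCH in general.* We reduce from the truth of $\forall u\exists w\forall z\,\varphi(u,w,z)$. Call $(u,w)$ *good* if $\forall z\,\varphi(u,w,z)$ holds. Using a new atom $r$ and tuples of atoms $x,y,z$, define
$$\theta=r\wedge\bigwedge_i(x_i\equiv Ka_i),\qquad M_j=\neg K\neg\Big(\theta\wedge y_j\wedge\bigwedge_{i<j}(y_i\equiv M_i)\Big).$$
With sharing, these formulas have polynomial size. If a set $V$ has a member satisfying $\theta$, then it has one satisfying $\theta\wedge\bigwedge_{i\le j}(y_i\equiv M_i)$, by induction on $j$. Let $T$ consist of $C$ and
$$K\neg\theta\supset(p\wedge\neg\theta),\qquad\Big(\theta\wedge\bigwedge_j(y_j\equiv M_j)\Big)\supset K\varphi(Ka,M,z).\tag{6}$$

Suppose every $u$ belongs to a good pair. Let $X_0$ consist of the neutral $I$ such that $I(r)=\mathbf f$ or $(I(x),I(y))$ is good. Every $V\supseteq X_0$ has a member satisfying $\theta$, so the first formula of (6) holds vacuously. If $I\in X_0$ satisfies the antecedent of the second, then the value of $(Ka,M)$ in $V$ is good, so the consequent holds. Thus $X_0$ is $\mathcal A$-persistent. It has a member falsifying $p$, so $L$ is true in $\mathit{UWF}(T)$.

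Suppose that $u$ belongs to no good pair. Take $\psi=p\wedge\neg(r\wedge x=u)$, and let $V=W\cup X$ with $X\subseteq D(V)$. By (5), $\theta$ reduces in $V$ to $r\wedge x=u$, which no member of $W$ satisfies. Since $W$ realizes every value of $z$, the atom $K\varphi(Ka,M,z)$ is false in $V$. If some member of $V$ satisfied $\theta$, then some member would satisfy the antecedent of the second formula of (6). That member would lie in $X\setminus D(V)$, which is empty. Hence $K\neg\theta$ holds in $V$, and $D(V)=W$. So $W$ is a grounded model in which $L$ is false. ∎

The first reduction also shows that the $\Delta_2^P$ bound of Denecker et al. (1998) for $\mathit{KK}(T)$ is tight.

Problems in promise-$S_2^P$ have zero-error algorithms running in expected polynomial time with a SAT oracle (Cai 2007; Fortnow et al. 2008). Whether the randomness can be removed is an open derandomization question; see Hirsch and Volkovich (2026). Theorem 4 identifies the flat case with that question.

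**Corollary 2.** *On flat theories, both matching problems can be solved with zero error in expected polynomial time with a SAT oracle. Either has a solution in $\Delta_2^P$ if and only if every problem in promise-$S_2^P$ does.*

Next we show that a syntax-independent refinement of $\mathit{KK}$ cannot avoid these lower bounds by settling for less than ultimate precision.

**Proposition 2.** *Over a finite alphabet, every theory $T$ is equivalent to a finite theory $T'$ with $\mathcal D_{T'}=U_T$.*

*Proof.* Choose objective formulas $\chi_I$ and $\gamma_B$ with $Mod(\chi_I)=\{I\}$ and $Mod(\gamma_B)=D^\cap(B)$. For each belief pair $B=(P,S)$, put
$$\beta_B=\bigwedge_{I\notin P}K\neg\chi_I\wedge\bigwedge_{I\in S}\neg K\neg\chi_I.$$
In a belief pair $B'$, this formula is true exactly when $B\le_pB'$. It is false exactly when the intervals of $B$ and $B'$ are disjoint.

Let $T'=\{\bigvee_B(\beta_B\wedge\gamma_B)\}$. The disjunction is true at $(B',I)$ exactly when $I\in D^\cap(B)$ for some $B\le_pB'$, that is, when $I\in D^\cap(B')$. It is not false exactly when $I\in D^\cap(B)$ for some $B$ whose interval meets that of $B'$. Since $B$ may be complete, this means $I\in D^\cup(B')$. Hence $\mathcal D_{T'}=U_T$. Restricting to complete pairs gives $D_{T'}=D_T$. ∎

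**Corollary 3.** *Suppose a semantics assigns to each finite theory a belief pair $B(T)$ that is the same for equivalent theories. Suppose also that $\mathit{KK}(T)\le_pB(T)$, and that $B(T)\le_p(W)$ for every autoepistemic model $W$. Then deciding the truth of modal literals in $B(T)$ is $\Pi_2^P$-hard, already for theories of modal depth two.*

*Proof.* With $T'$ from Proposition 2, $\mathit{UKK}(T)=\mathit{KK}(T')\le_pB(T')=B(T)$. So evaluation in $B(T)$ solves KK-MATCH. ∎

Finally, consider approximations finer than belief pairs. They are motivated by theories such as $\{q\equiv\neg Kp,\ r\equiv\neg Kq\}$ (Bogaerts et al. 2016; Vanbesien et al. 2025). There our semantics, like the ultimate ones, leave $Kp$ unknown, although it is false in $D(V)$ for every $V$. A sound method that always exploits this situation is expensive even on separated theories.

**Proposition 3.** *It is $\Pi_2^P$-hard to distinguish separated theories for which $Kp$ is false in every $D(V)$ from those having a grounded model in which $Kp$ is true.*

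*Proof.* Take $T=C\cup\{Ka_i\supset x_i,\ \neg Ka_i\supset\neg x_i:i\le n\}\cup\{\varphi(x,y)\vee p\}$. If $\forall u\exists w\,\varphi(u,w)$ holds, every $D(V)$ contains a neutral interpretation falsifying $p$. If it fails at $u$, then (5) with $\psi=p\wedge(x=u)$ gives a grounded model satisfying $Kp$. ∎

## Relationship to Default Logic and Logic Programming

Konolige (1988) translates a default $\alpha:\beta_1,\dots,\beta_k/\gamma$ into
$$(K\alpha\wedge\neg K\neg\beta_1\wedge\dots\wedge\neg K\neg\beta_k)\supset\gamma.$$
The translation $T$ of a default theory is therefore separated. By Denecker et al. (2003), the extensions of Reiter (1980) correspond to the exact stable fixpoints of $\mathcal D_T$, so they are grounded models. Theorems 1 and 2 give the following consequence.

**Corollary 4.** *For every finite propositional default theory, with translation $T$, the pair $\mathit{MWF}(T)$ approximates all Reiter extensions and is at least as precise as the ultimate well-founded semantics. It can be computed in polynomial time with a SAT oracle.*

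The theory in the proof of Theorem 3 is also, up to trivial rewriting, the translation of a default theory, with defaults allowed to have no justifications. Thus both ultimate fixpoint semantics of default logic are EXPTIME-complete.

The two embeddings of logic programs used by Denecker et al. (1998) are separated as well, once objective body atoms are moved into the consequent. Theorem 2 applies to both. Example 1 is equivalent to the second embedding of the program
$$a\leftarrow\mathbf{not}\,b,\qquad b\leftarrow\mathbf{not}\,a,\qquad c\leftarrow a,\qquad c\leftarrow b.$$
Here the new semantics derive $c$ by cases, in the manner of the extensions of the well-founded semantics due to Schlipf and Dix.
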